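\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bkap}{\boldsymbol{\kappa}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\begin{center}
\begin{Large}
{\bf Noetherian symmetries and integrals \\ of a convex body rolling on a plane}
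\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\sc Abstract}

\medskip
\begin{quotation}
\small
Routh and Chaplygin found that two kinds of rolling body, the solid of
revolution and the balanced ball, have integrals linear in the velocities.
Bustamante and Lynch derived such integrals for spherical bodies from
Noether's invariance identity. They left open whether the Chaplygin top has a
Noether symmetry compatible with the rolling constraints.

We settle this question for every heavy, smooth, positively curved convex
body, with any distribution of mass. The generators may depend on all the
coordinates and on time. Apart from the balanced ball, exactly two families
have a symmetry other than time translation. Solids of revolution have just
the two classical symmetries. The second family has one symmetry, and consists
of bodies with isotropic inertia whose surfaces are built from pieces of
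revolution about different axes.

This family includes a homogeneous rounded die, which has a linear integral
although the body has only finitely many rotational symmetries. It contains no
analytic body. For analytic bodies the classical list is therefore complete.
\end{quotation}

\section{Introduction}

The rolling of a rigid body on a rough horizontal plane is one of the oldest
problems of nonholonomic mechanics. Routh \cite{Routh} integrated the motion
of a loaded sphere with an axis of symmetry. Chaplygin showed that every solid
of revolution has two integrals linear in the velocities \cite{Chap97}. He
also showed that a ball whose mass centre is at its geometric centre conserves
its angular momentum about the point of contact, whatever its moments of
inertia \cite{Chap03}.

Bustamante and Lynch \cite{BL19} obtained the Jellett and Routh constants of
the Routh sphere from Noether's invariance identity, by choosing a suitable
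form for the generators and solving the resulting equations. They raised the
question whether a symmetry compatible with the constraints exists for the
Chaplygin top, a sphere with an arbitrary distribution of mass, or for its
special case the rock'n'roller \cite{LB09}.

Earlier work approaches this question from several sides. Borisov and Mamaev
\cite{BM02} tabulate the rolling bodies known to have additional integrals.
Kuleshov \cite{Kul01} finds when an axisymmetric body has an integral of a
prescribed form. The theory of gauge momenta \cite{BS22,GM18} treats linear
integrals whose generators are tangent to the orbits of a given symmetry
group. Dullin and Tsygvintsev \cite{DT08} prove analytic non-integrability of
the ellipsoidal rattleback under conditions on its parameters. To our
knowledge, the bodies that admit a linear integral have not been determined.

In this paper the shape, the mass distribution and the generators are all
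unknown. We find every convex body that has a Noether symmetry besides time
translation and, except for the balanced ball, all of its symmetries. The
result is stated in \S\ref{sec:body} and proved in
\S\S\ref{sec:eqs}--\ref{sec:xt}. The answer for the Chaplygin top is negative
outside the cases of Routh and Chaplygin. Among general smooth bodies,
however, there is a further family, which we illustrate in \S\ref{sec:interp}.

\section{The invariance identity}

Consider a time-independent Lagrangian $L=T-V$, with constraints that are
linear and homogeneous in the velocities. Vectors that satisfy the constraints
will be called \emph{admissible}. We follow \cite{BL19}, but also allow a gauge
function $\Phi(q,t)$. A \emph{Noether symmetry} is a pair of smooth, globally
defined generators $\xi^j(q,t)$, $\tau(q,t)$, with $\xi$ admissible, such that
\begin{equation}
\frac{\partial L}{\partial q^j}\xi^j+p_j\dot\xi^j-H\dot\tau=\dot\Phi
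\label{eq:inv}
\end{equation}
for all admissible velocities. Here $p_j=\partial L/\partial\dot q^j$ and
$H=T+V$.

The reaction forces annihilate both $\xi$ and $\dot q$. Along a motion, the
difference of the two sides of (\ref{eq:inv}) is therefore the derivative of
\[
C=F-H\tau-\Phi,\qquad F=p_j\xi^j .
\]
Every admissible velocity starts a motion, so (\ref{eq:inv}) holds exactly
when $C$ is an integral. Since $T$ is positive definite, the linear form $F$ on
admissible velocities determines $\xi$, and every such form arises in this
way. This correspondence is classical; see \cite{GM18} for its history.

Let $\cD$ denote differentiation along \emph{free} motions, that is, with $V$
switched off and any explicit $t$ held fixed. Then
\[
\dot C=\cD F-\dd V(\xi)+F_t-(\cD\tau+\tau_t)(T+V)-\cD\Phi-\Phi_t .
\]
Separating powers of the velocity gives
\begin{equation}
\cD\tau=0,\qquad \cD F=\tau_tT,\qquad F_t=\cD\Phi,\qquad
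\dd V(\xi)+\tau_tV+\Phi_t=0 .
\label{eq:split}
\end{equation}
We write $\cK$ for the space of time-independent linear forms with $\cD F=0$,
and $\cN$ for the subspace on which also $\dd V(\xi)=0$. Thus $\cN$ is the
space of integrals linear in the velocities.

\section{The rolling body}
\label{sec:body}

The body has unit mass and is bounded by a $C^\infty$ convex surface of
positive Gaussian curvature, with the mass centre in its interior. Its central
inertia tensor $\II$ is positive definite. As for any real body, no principal
moment exceeds the sum of the other two.

Seen from the body, the upward unit vector $\bK$ is a point of the sphere
$S^2$. Let $h(\bK)>0$ be the height of the mass centre, so that $V=gh$ with
$g>0$. The vector from the point of contact to the mass centre is
\[
\brho=h\bK+\bl,\qquad \bl=\grad h .
\]
Its differential $B=h\,\mathrm{Id}+\Hess h$ is positive definite, with the
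radii of curvature as eigenvalues. A configuration is given by the attitude of
the body and the position $(X,Y)$ of the point of contact. An admissible
velocity is determined by the angular velocity $\bom$. With dots on vectors
referring to the body frame, we put
\[
\dot\bK=\bK\times\bom,\qquad \bb=\dot\brho=B\dot\bK,\qquad \bv=\bom\times\brho .
\]
The mass centre has velocity $\bv$, and the point of contact travels over the
plane with velocity $-\bb$. The angular momentum about the point of contact is
$\bM=A\bom=\II\bom+\brho\times\bv$, and it obeys \cite[Eq.~(1.1)]{BM02}
\begin{equation}
\dot\bM+\bom\times\bM=\bb\times\bv-g\,\brho\times\bK .
\label{eq:motion}
\end{equation}
If $\bu$ is the angular velocity of the generator $\xi$, then $F=\bu\cdot\bM$.

\subsection*{Balls, solids of revolution and dice}

The body is a \emph{balanced ball} if $h$ is constant. By (\ref{eq:motion}),
the three space components of $\bM$ are then integrals. It is a \emph{solid of
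revolution} if $h$ and $\II$ are invariant under rotations about a common axis.

For a unit vector $\bk$ fixed in the body, write $c=\cos\theta=\bK\cdot\bk$.
A \emph{zone} is a subset of $S^2$ defined by an interval of $\theta$. We call
$h$ \emph{zonal} there if it depends only on $\theta$. Let $U\subset S^2$ be
the open set where $\bl\ne0$. A component of $U$ is a \emph{band} if it is a
zone, about some axis, on which $h$ is zonal. We call the body a \emph{die} if
\begin{itemize}
\item its three principal moments have a common value $I$;
\item every component of $U$ is a band;
\item it is not a solid of revolution.
\end{itemize}

Each band of a die lies in a largest closed zone $\widehat Z$, about the same
axis, on which $h$ is zonal. At each boundary circle of $\widehat Z$, remove
the widest collar on which $h$ is constant. We call the remaining closed zone
$Z$ a \emph{face}, and its boundary circles \emph{rims}. A face is a
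\emph{cap} if it has one rim and a \emph{ring} if it has two. On each face
consider the linear system
\begin{equation}
\frac{\dd\lambda}{\dd c}=-(1-c^2)h_{cc}\,\Gamma,\qquad
\frac{\dd f}{\dd c}=h_c\,\Gamma,\qquad
\Gamma=\frac{(h-ch_c)f-h_c\lambda}{I+h^2+(1-c^2)h_c^2}.
\label{eq:face}
\end{equation}
A smooth zonal function is a smooth function of $c$ up to the poles, so this
system is regular on the whole face. The die is \emph{matched} if each ring
carries a non-zero solution with $f=0$ on both rims. This is one scalar
condition for each ring. A die whose faces are all caps is always matched.

\subsection*{The classification}

\noindent{\bf Theorem.} {\it Suppose the body is not a balanced ball. Then, for
every Noether symmetry, $\tau$ and $\Phi$ are constant, and $\xi$ is independent
of time and invariant under rigid motions of the plane. The number of
independent symmetries besides time translation is
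\[
\dim\cN=\begin{cases}
2&\text{for a solid of revolution,}\\
1&\text{for a matched die,}\\
0&\text{for every other body.}
\end{cases}
\]
On each face of a matched die the integral is
\begin{equation}
F=\lambda(c)\,\bom\cdot\bK+f(c)\,\bom\cdot\bk,
\label{eq:dieint}
\end{equation}
where $(\lambda,f)$ solves (\ref{eq:face}) and $f=0$ on the rims. Outside the
faces it is a multiple of $\bom\cdot\bK$.}

\medskip
From now on $h$ is not constant, so $U$ is not empty. The proof has four steps.
\begin{enumerate}
\item We show that $\cK$ is finite-dimensional, and write its equations in a
frame adapted to gravity (\S\ref{sec:eqs}).
\item We show that a non-zero element of $\cN$ independent of $(X,Y)$ requires
a solid of revolution or a die (\S\ref{sec:solve}).
\item We find the dice for which such an element exists (\S\ref{sec:dice}).
\item We exclude dependence on position and time (\S\ref{sec:xt}).
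\end{enumerate}

\section{The symmetry equations}
\label{sec:eqs}

\subsection*{Unique continuation}

We need two facts: \emph{$\cK$ is finite-dimensional, and a solution of
$\cD F=0$ on a connected open set of configurations vanishes identically if it
vanishes on a non-empty open subset.} The argument is the weighted prolongation
of Morimoto and Neusser (see \cite{Neu09}), applied to the rolling constraints.

Let $E_0$ be the admissible field with $\bom=\bK$, which spins the body about
the point of contact. Complete it to a local admissible frame by fields
$E_1,E_2$ invariant under motions of the plane. The bracket $[E_0,E_i]$ is the
translation by the contact velocity of $E_i$, turned through a right angle.
Since $B$ is invertible, these two brackets are independent, and together with
the frame they span all five directions. By Chow's theorem, any two points of
a connected open set are joined within it by an admissible path. Adding
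multiples of $E_0$ to $E_1$ and $E_2$, we can make $[E_1,E_2]$ admissible.
Modulo shorter products, the frame then obeys the commutation relations of the
nilpotent model
\[
E_0=\partial_s,\qquad E_i=\partial_{x_i}+s\,\partial_{y_i}\quad(i=1,2).
\]

Put $F_j=F(E_j)$. The equation $\cD F=0$ expresses each $E_iF_j+E_jF_i$,
$0\le i,j\le2$, as a linear combination of $F_0,F_1,F_2$. Consider the model
equations $E_iF_j+E_jF_i=0$. Those containing $E_0$ give
\[
F_0=F_0(x,y),\qquad
F_i=g_i(x,y)-s\,\partial_{x_i}F_0-\tfrac12s^2\partial_{y_i}F_0 .
\]
Separating powers of $s$ in the others gives
\begin{align*}
\partial_{y_i}\partial_{y_j}F_0&=0,&
\partial_{x_i}\partial_{y_j}F_0+\partial_{x_j}\partial_{y_i}F_0&=0,\\
\partial_{x_i}g_j+\partial_{x_j}g_i&=0,&
\partial_{y_i}g_j+\partial_{y_j}g_i&=2\,\partial_{x_i}\partial_{x_j}F_0 .
\end{align*}
Killing fields of the Euclidean plane are affine. By the first row,
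$\partial_yF_0$ is independent of $y$ and affine in $x$. By the second row, $g$
is affine in $x$ and at most quadratic in $y$, and $F_0(x,0)$ is at most cubic.
All model solutions are thus polynomials of bounded degree.

Give $s,x_i$ weight one and $y_i$ weight two, and choose $r$ so large that no
non-zero model solution has weight $r$. By the Poincar\'e--Birkhoff--Witt
theorem, evaluation at the origin identifies the span of the $r$-fold products
of model fields with the dual of the polynomials of weight $r$. Hence every
$r$-fold derivative of $F_j$ is a linear combination of $(r-1)$-fold
derivatives of the model equations. For the true frame the same identities
hold up to derivatives of order less than $r$. The finitely many derivatives
of order less than $r$ therefore satisfy a homogeneous linear differential
system along each admissible path. Their values at one point determine $F$,
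which proves both facts.

\subsection*{A frame adapted to gravity}

Over $U$, put $\ell=|\bl|$ and take components in the frame
\[
\be_1=\bl/\ell,\qquad \be_2=\bK\times\be_1,\qquad \be_3=\bK .
\]
Let $\phi$ be the azimuth of $\be_1$ in space. Then
\[
\brho=(\ell,0,h),\qquad \dot\bK=(-\omega_2,\omega_1,0),\qquad
\bv=(h\omega_2,\ \ell\omega_3-h\omega_1,\ -\ell\omega_2).
\]
The frame turns in space with angular velocity $\dot\phi\,\bK$, and the space
derivative of $\brho$ is $\bb+\bv$. Together with (\ref{eq:motion}), this gives
\begin{equation}
\dot\ell=b_1+v_1,\qquad \ell\dot\phi=b_2+v_2,\qquad
\dot M_1=\dot\phi M_2+b_2v_3,\qquad \dot M_3=b_1v_2-b_2v_1 .
\label{eq:frame}
\end{equation}
Gravity does not appear in these four equations. We shall use the abbreviations
\[
\mu=\bK\cdot\II\bK,\qquad a=A_{33}=\mu+\ell^2,\qquad \Delta=aA_{11}-A_{13}^2>0,
\]
and we note that $A_{13}=\II_{13}-h\ell$, $A_{12}=\II_{12}$ and $A_{23}=\II_{23}$.

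Since $\dd V(\xi)=-g\ell u_2$, an element of $\cN$ has $u_2=0$ over $U$. It is
therefore a combination of $M_1$ and $M_3$, or equivalently of
\[
V_1=\frac{M_3}{\sqrt a},\qquad V_2=\frac{aM_1-A_{13}M_3}{\sqrt{a\Delta}} .
\]
Completing the square shows that $2T=V_1^2+V_2^2+\omega_2^2/(A^{-1})_{22}$.

\subsection*{Velocities that preserve the height}

Set $\omega_2=0$. Then $\dot\bK$ is tangent to a level curve of $h$, and
$V_2=\omega_1\sqrt{\Delta/a}$. Parametrise the level curve by $\sigma$ so that
$\dot\sigma=V_2$, and denote $\dd/\dd\sigma$ by a prime. From (\ref{eq:frame}),
$\dot M_3=\dot\ell\,(\ell\omega_3-h\omega_1)$. Substituting
$\omega_3=(M_3-A_{13}\omega_1)/a$ gives the first of the equations
\begin{equation}
\dot V_1=-V_2(c_1V_1+c_2V_2),\qquad \dot V_2=V_1(c_1V_1+c_2V_2),
\label{eq:level}
\end{equation}
where
\[
c_1=\frac{\mu'}{2a},\qquad c_2=\frac{\ell'\,(\ell\,\II_{13}+h\mu)}{a\sqrt\Delta}.
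\]
The second follows from $\cD T=0$. We also have $\dot\phi=V_1/\sqrt a+c_3V_2$
for a real function $c_3(\sigma)$.

Elements of $\cN$ that are independent of $(X,Y)$ split into Fourier modes
under rotations of the plane. Over $U$, a mode has the form
$F=e^{in\phi}(f_1V_1+f_2V_2)$, where $f_1,f_2$ are complex functions of $\bK$.
The coefficients of $V_1^2$, $V_1V_2$ and $V_2^2$ in $\cD F=0$ give
\begin{equation}
\begin{aligned}
inf_1/\sqrt a+c_1f_2&=0,\\
f_1'+inc_3f_1+inf_2/\sqrt a-c_1f_1+c_2f_2&=0,\\
f_2'+inc_3f_2-c_2f_1&=0 .
\end{aligned}
\label{eq:sym}
\end{equation}

\section{Solution of the symmetry equations}
\label{sec:solve}

In this section and the next, we consider only those $F\in\cN$ that are
independent of $(X,Y)$.

\subsection*{Independence of the azimuth}

Let $n\ne0$, and take a component of a regular level set of $h$. It is a closed
curve in $U$. The first of Eqs.~(\ref{eq:sym}) gives $f_1=i\nu f_2$, where
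$\nu=c_1\sqrt a/n$ is real. The third becomes $f_2'=i(c_2\nu-nc_3)f_2$, so
$|f_2|$ is constant. If $f_2\ne0$, divide the second equation by $f_2$. Its
imaginary part is
\[
\nu'=\frac{n}{\sqrt a}\,(\nu^2-1).
\]
Now $\nu$ vanishes where $\mu$ is greatest on the curve, so $|\nu|<1$
throughout, by uniqueness of solutions. Then $\nu$ is strictly monotonic, which
is impossible on a closed curve. Hence $f_1=f_2=0$.

By Sard's theorem these curves are dense in $U$. The mode thus vanishes over
$U$, and everywhere by unique continuation. So $F$ depends only on $\bK$ and
$\bom$. Assume that $F\ne0$. It is then non-zero over a dense open subset of
$S^2$.

\subsection*{A relation between shape and inertia}

We claim that $\II_{23}=0$ on $U$. The coefficient $c_1$ is a non-zero multiple
of $\dd\mu(\be_2)=2\II_{23}$. If the claim fails, the first of
Eqs.~(\ref{eq:sym}) gives an open set on which $\II_{23}\neq0$ and $F=u_3M_3$
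with $u_3\ne0$. There
\[
-\frac{\dot u_3}{u_3}M_3=\dot M_3=\ell b_1\omega_3-h(b_1\omega_1+b_2\omega_2).
\]
Neither $\dot u_3$ nor $\bb$ involves $\omega_3$. Comparing coefficients of
$\omega_3$ gives $-\dot u_3/u_3=\ell b_1/a$, and what remains is
\[
-ha\,(b_1\omega_1+b_2\omega_2)=\ell b_1(A_{13}\omega_1+\II_{23}\omega_2).
\]
Choose $(\omega_1,\omega_2)\ne0$ with $b_1=0$. Then $b_2\ne0$, so $\omega_2=0$,
and hence $B_{12}=0$. Next choose $(\omega_1,\omega_2)=(0,1)$. Then $b_2=0$ and
$b_1\ne0$, so $\II_{23}=0$, a contradiction. We conclude that
\begin{equation}
\dd\mu\wedge\dd h=0\quad\text{on }S^2 .
\label{eq:wedge}
\end{equation}
In particular $c_1=0$. For real $F$, Eqs.~(\ref{eq:sym}) reduce to
\begin{equation}
(f_1+if_2)'=ic_2\,(f_1+if_2).
\label{eq:rot}
\end{equation}

\subsection*{Three distinct moments of inertia}

We show that this case cannot occur. Write
\[
\II-\mu\,\mathrm{Id}=
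\begin{pmatrix}x&\delta&\beta\\ \delta&y&0\\ \beta&0&0\end{pmatrix},
\qquad z=\beta^2 .
\]
Then $\grad\mu=2\beta\be_1$, and $\Hess\mu$ is twice the upper $2\times2$
block. In particular $\dd\beta(\be_2)=\delta$. By Vandermonde's formula,
$\beta^2\delta=\det(\bK,\II\bK,\II^2\bK)$ is non-zero off the principal planes.
We may therefore work in a small rectangle of coordinates $(\mu,z)$ in $U$, on
which $\beta$, $\delta$ and $F$ are non-zero.

By (\ref{eq:wedge}), $h=h(\mu)$ there. Put $\alpha=2\,\dd h/\dd\mu\ne0$ and
$\eta=1-h\alpha$. Then
\begin{gather*}
\ell=\alpha\beta,\quad a=\mu+\alpha^2z,\quad A_{13}=\eta\beta,\quad
A_{11}=\mu+x+h^2,\quad A_{22}=a+y+h^2,\\
B_{11}=h+\alpha x+2\alpha_\mu z,\qquad B_{12}=\alpha\delta,\qquad B_{22}=h+\alpha y .
\end{gather*}
The invariants $x+y$, $xy-\delta^2-z$ and $-zy$ of the matrix above depend only
on $\mu$. For fixed $\mu$, it follows that $x$, $y$ and $\delta^2$ are rational
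functions of $z$. We continue them to large $z$, where
\[
y=O(1/z),\qquad x=\Tr\II-3\mu+O(1/z),\qquad \delta^2=-z+O(1).
\]
Moreover $W=z\Delta$ is a non-zero polynomial of the form $\Lambda z^2+O(z)$, with
\begin{equation}
\Lambda=\alpha^2(\Tr\II-2\mu+h^2)-\eta^2=\alpha^2(\Tr\II-2\mu)+2h\alpha-1 .
\label{eq:Lambda}
\end{equation}
Taking $\sqrt W=\beta\sqrt\Delta$, we have
\begin{equation}
c_2\,\dd\sigma=\frac{\alpha(\alpha z+h\mu)}{2a\sqrt W}\,\dd z .
\label{eq:c2}
\end{equation}

We now evaluate $\cD F=0$ at $\bom=(\delta a,-\Delta,-\delta\eta\beta)$. With
$N=\alpha\Delta+aB_{22}=\alpha(\Lambda+1-\eta)z+O(1)$, this velocity gives
\begin{gather*}
\bM=(0,\ \delta^2a-A_{22}\Delta,\ 0),\qquad
\bb=(B_{11}\Delta+\alpha\delta^2a,\ \delta N,\ 0),\\
\bv=(-h\Delta,\ -\delta(\alpha z+h\mu),\ \alpha\beta\Delta).
\end{gather*}
From (\ref{eq:frame}), $\dot M_1=\delta m_1/\beta$ and $\dot M_3=\delta m_3$, where
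\begin{align*}
m_1&=\alpha^{-1}(N-\alpha z-h\mu)(\delta^2a-A_{22}\Delta)+\alpha z\Delta N,\\
m_3&=h\Delta N-(B_{11}\Delta+\alpha\delta^2a)(\alpha z+h\mu).
\end{align*}
These are rational in $z$. The coefficient of $z^3$ in $m_1$ is
$-\alpha^2(\Lambda-\eta)(1+\Lambda)+\alpha^2\Lambda(\Lambda+1-\eta)=\alpha^2\eta$.
Setting $m_2=am_1-\eta zm_3$, we find
\begin{equation}
\begin{aligned}
m_1&=\alpha^2\eta\,z^3+O(z^2),\\
m_3&=(\alpha^4-2\alpha\alpha_\mu\Lambda)\,z^3+O(z^2),\\
m_2&=2\alpha\alpha_\mu\eta\Lambda\,z^4+O(z^3).
\end{aligned}
\label{eq:top}
\end{equation}
Since $V_1=V_2=0$ at this velocity, $\cD F=f_1\dot V_1+f_2\dot V_2$. The
condition $\cD F=0$ is therefore
\[
f_1m_3\sqrt W+f_2m_2=0 .
\]

Fix a value of $\mu$ for which $m_2$ and $m_3$ are not both identically zero.
The last equation, with (\ref{eq:rot}) and (\ref{eq:c2}), gives
\[
E\equiv\frac{m_3\sqrt W+im_2}{m_3\sqrt W-im_2}=-\frac{f_1+if_2}{f_1-if_2},
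\qquad
\frac1E\frac{\dd E}{\dd z}=\frac{i\alpha(\alpha z+h\mu)}{a\sqrt W}.
\]
The differential equation is an identity between algebraic functions of $z$,
and it is unaffected by a change of sign of $\sqrt W$. So it holds near
$z=\infty$ on either branch. Its left side is $O(1/z)$, and its right side is
asymptotic to $i/\sqrt W$. Hence $\Lambda\ne0$. It follows that $E$ is
meromorphic at infinity, and that $i/\sqrt\Lambda$ is an integer:
\begin{equation}
\Lambda=-\varepsilon^2,\qquad \varepsilon\in\{1,\tfrac12,\tfrac13,\dots\}.
\label{eq:quant}
\end{equation}
On the branch $\sqrt W\sim i\varepsilon z$, the function $E$ grows like
$z^{1/\varepsilon}$. Its numerator is $O(z^4)$, so the coefficient of $z^4$ in
its denominator must vanish. By (\ref{eq:top}), this means
\begin{equation}
\alpha^3=-2\alpha_\mu\,\varepsilon(\eta+\varepsilon).
\label{eq:first}
\end{equation}

Suppose that $\eta=0$ on an interval of $\mu$. Then $\alpha=1/h$ and
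$\alpha_\mu=-\alpha^3/2$. Also $\Lambda>0$ by (\ref{eq:Lambda}), because
$\Tr\II\ge2\mu$. The leading coefficient of $m_3$ is $\alpha^4(1+\Lambda)\ne0$,
so (\ref{eq:quant}) applies and gives a contradiction.

There is therefore an interval on which $\eta\ne0$. On it $m_1\not\equiv0$, so
(\ref{eq:quant}) and (\ref{eq:first}) hold, and $\varepsilon$ is constant by
continuity. Differentiating (\ref{eq:Lambda}) with respect to $\mu$ gives
\[
\alpha^3=2\alpha_\mu(\eta-\varepsilon^2).
\]
Subtracting (\ref{eq:first}) leaves $\alpha_\mu\eta(1+\varepsilon)=0$. Thus
$\alpha_\mu=0$, and then $\alpha=0$. This contradiction excludes three distinct
moments.

\subsection*{Two equal moments of inertia}

If exactly two moments are equal, the level curves of $\mu$ are the parallels
about the third axis. By (\ref{eq:wedge}), $h$ is zonal about that axis, and
the body is a solid of revolution.

Every solid of revolution has two independent linear integrals, smooth in
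$\bK$ and $\bom$ (Chaplygin \cite{Chap97}; see
\cite[Eqs.~(2.13)--(2.14)]{BM02}). There are no more of this kind, whether or
not the third moment is distinct. Indeed, on a band $c_2=0$, so $f_1$ and $f_2$
depend only on $\theta$. Also $B_{12}=A_{12}=A_{23}=0$ there, so by
(\ref{eq:frame}) each of $\dot M_1,\dot M_3$ is $\dot\theta$ times a combination
of $M_1$ and $M_3$. Thus $\cD F=0$ is a linear first-order system in $\theta$
for $(f_1,f_2)$, and unique continuation bounds the dimension by two.

\subsection*{Three equal moments of inertia}

Let $\II=I\,\mathrm{Id}$. Free motions satisfy \cite[Eq.~(2.30)]{BM02}
\begin{equation}
(I+\rho^2)\,\dot\bom=(\bom\cdot\brho)(\bb+\bv)-(\brho\cdot\bb)\,\bom .
\label{eq:iso}
\end{equation}
Write $F=\bom\cdot\bw(\bK)$, with $\bw=A\bu$. Over $U$ the condition $u_2=0$ is
equivalent to $w_2=0$, and $\cD F=0$ becomes
\begin{equation}
\dot w_1\omega_1+\dot w_3\omega_3+w_1\dot\phi\,\omega_2
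+\frac{(\ell\omega_1+h\omega_3)(w_1\dot\ell-w_3\ell\omega_2)
-\ell b_1(w_1\omega_1+w_3\omega_3)}{I+\rho^2}=0 .
\label{eq:isoF}
\end{equation}
If $w_1$ vanished on an open set, the coefficient of $\omega_1\omega_2$ would
give $w_3=0$ there, contrary to unique continuation. So $w_1\ne0$ on a dense
subset of $U$. The coefficient of $\omega_2^2$ is $-w_1B_{12}/\ell$, and hence
$B_{12}=0$ on $U$.

By (\ref{eq:frame}), $\ell$ is now constant along the level curves of $h$.
Putting $\omega_2=0$ in (\ref{eq:isoF}) shows the same for $w_1$ and $w_3$.
Locally all three are functions of $h$, and so are their derivatives
$\partial_1=\ell\,\dd/\dd h$ along $\be_1$. Let $k_g=(B_{22}-h)/\ell$ be the
geodesic curvature of the level curves. Using $\dot\phi=\omega_3+k_g\omega_1$
and $B_{11}=h+\partial_1\ell$, we reduce the rest of (\ref{eq:isoF}) to
\begin{equation}
\partial_1w_1=k_gw_1-\kappa\ell,\qquad
\partial_1w_3=w_1+\kappa\,\partial_1\ell,\qquad
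\kappa=\frac{\ell w_3-hw_1}{I+\rho^2}.
\label{eq:w}
\end{equation}
The first equation shows that $k_g$ is constant along level curves. A level
curve cannot leave $U$, since $\ell$ is constant on it, so it is a complete
circle. The gradient lines are geodesics because $B_{12}=0$, so neighbouring
circles are coaxial. Every component of $U$ is thus a band, and the body is a
solid of revolution or a die.

On a band, orient $\bk$ so that $\partial_1=\dd/\dd\theta$. Then
$k_g=\cot\theta$ and $\bk=(-\sin\theta,0,\cos\theta)$. With
$\bw=\lambda\bK+f\bk$, Eqs.~(\ref{eq:w}) become
\begin{equation}
\frac{\dd\lambda}{\dd\theta}=\kappa\Bigl(\frac{\dd\ell}{\dd\theta}-\ell\cot\theta\Bigr),
\qquad \frac{\dd f}{\dd\theta}=\frac{\kappa\ell}{\sin\theta}.
\label{eq:theta}
\end{equation}
Since $\ell=-h_c\sin\theta$ and $\kappa=\Gamma\sin\theta$, this is the system
(\ref{eq:face}). It describes Chaplygin's two integrals for the band.

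On a connected open set where $h$ is constant, (\ref{eq:iso}) gives
$\dot\bom=0$. The condition on $\bw$ is then $\bom\cdot\dd\bw(\bK\times\bom)=0$
for all $\bom$. This says that $\dd\bw=\lambda\,\dd\bK$ for some function
$\lambda$, and exterior differentiation shows that $\lambda$ is constant. The
solutions on such a set are therefore
\begin{equation}
\bw=\lambda\bK+\bff,\qquad \lambda\text{ and }\bff\text{ constant}.
\label{eq:round}
\end{equation}
By these two calculations and continuity, on any zone where $h$ is zonal every
solution of (\ref{eq:face}) gives a local integral (\ref{eq:dieint}).

\section{The integral of a die}
\label{sec:dice}

Distinct faces of a die have disjoint interiors. To see this, suppose that the
interiors of $Z$ and $Z'$ meet. Either a rim of $Z'$ enters the interior of
$Z$, or $Z\subset Z'$. Each rim is a limit of parallels lying in bands. In both
cases, then, there is an open part of $U$ on which $h$ is zonal about both
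axes. The axes must coincide, and so $Z=Z'$.

Given a vector function $\bw$ on $S^2$, with tangential part $\bw^\top$, we put
\[
\bkap=\frac{(\bw\cdot\bK)\,\bl-h\,\bw^\top}{I+\rho^2}.
\]
For a solution on a band, $\bkap=\kappa\be_1$.

\subsection*{Necessity of matching}

Let $F=\bom\cdot\bw$ be a non-zero integral. Define smooth functions on all of
$S^2$ by
\[
\lambda=\tfrac12\bigl(\Tr(\dd\bw)^\top+\bkap\cdot\bl\bigr),\qquad
\bff=\bw-\lambda\bK,
\]
where $(\dd\bw)^\top$ is the tangential part of $\dd\bw$. On a band its trace
is $2(k_gw_1+w_3)-\kappa\ell$, by (\ref{eq:w}). So $\lambda$ agrees with its
earlier meaning there, and $\bff=f\bk$. Where $h$ is locally constant, the
definitions agree with (\ref{eq:round}). Thus $\bff\times\dd\bff=0$ on a dense
set, and hence everywhere. The direction of $\bff$ is therefore locally
constant wherever $\bff\ne0$.

Take a face $Z$ and its zone $\widehat Z$. By unique continuation from a band,
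$F$ has the form (\ref{eq:dieint}) throughout $\widehat Z$. Suppose that
$f\ne0$ on a rim. Since $f$ is constant across the collar, it is non-zero on
the corresponding boundary circle of $\widehat Z$. Then $\bff$ is a non-zero
multiple of $\bk$ near that circle, and every band meeting this neighbourhood
has axis $\bk$. So $h$ is zonal there, contrary to the maximality of
$\widehat Z$.

Hence $f=0$ on every rim, and the die is matched. On a given face, the
solutions with $f=0$ on a rim form a line. By unique continuation, $F$ is
unique up to a constant factor.

\subsection*{Construction of the integral}

Conversely, let the die be matched. There may be infinitely many faces, so we
first put (\ref{eq:theta}) in a form that does not mention the axes. Let
$S=\Hess h$ and $S^*=(\Tr S)\,\mathrm{Id}-S$. On a band
$S=\mathrm{diag}(\dd\ell/\dd\theta,\ \ell\cot\theta)$. With $\bff=f\bk$ and
$\bw=\lambda\bK+\bff$, the equations on each face read
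\[
\dd\lambda=\bkap\cdot(S-S^*)\,\dd\bK,\qquad
\dd\bff=(\bkap\cdot S^*\dd\bK)\,\bK-(\bkap\cdot\dd\bK)\,\bl .
\]
This is a linear system $\dd J=\Theta J$ for $J=(\lambda,\bff)$, with
coefficients smooth on all of $S^2$. Outside the faces $\bl=0$, so $S=0$ almost
everywhere there, and the same is true of $\Theta$.

Enumerate the faces as $Z_1,Z_2,\dots$. On $Z_j$ choose a non-zero solution
$(\lambda_j,\bff_j)$ of (\ref{eq:face}) with $\bff_j=0$ on the rims, and extend
it by constants beyond the rims. The constant values of $\lambda_j$ are
non-zero. We normalise so that $\lambda_j(\bK_0)=1$, where $\bK_0$ is a fixed
point on a rim of $Z_1$. Put
\[
J_n=\Bigl(\ \prod_{j\le n}\lambda_j,\ \
\sum_{j\le n}\bff_j\prod_{i\le n,\ i\ne j}\lambda_i\Bigr).
\]
On each of the first $n$ faces, $J_n$ is a constant multiple of the chosen
solution. Elsewhere it is locally constant. It is continuous and piecewise
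smooth, with $J_n(\bK_0)=(1,0)$ and $|\dd J_n|\le\max|\Theta|\,|J_n|$.

By Gronwall's inequality the $J_n$ are uniformly bounded and uniformly
Lipschitz, so a subsequence converges uniformly. (For finitely many faces, take
the last $J_n$.) The limit $J$ is Lipschitz and non-zero, and satisfies
$\dd J=\Theta J$ almost everywhere. It is therefore smooth. It solves
(\ref{eq:face}) on each face, has $\bff=0$ outside the faces, and is locally
constant on the interior of their complement. So
$F=\bom\cdot(\lambda\bK+\bff)$ satisfies the equations of $\cN$ over a dense
open set, and hence everywhere.

\section{Dependence on position and time}
\label{sec:xt}

\subsection*{Position}

The rigid motions of the plane act on the finite-dimensional space $\cK$. The
joint eigenvalues of $\partial_X$ and $\partial_Y$ form a finite,
rotation-invariant subset of $\mathbb C^2$, so they are zero. Every element of
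$\cK$ is thus a polynomial in $X$ and $Y$.

Suppose that some element of $\cN$ depends on position. Differentiating it, we
obtain an element
\[
F=XG_1+YG_2+G_0
\]
of $\cN$, where the $G_j$ are independent of position and $G_1,G_2\in\cN$ are
not both zero. By \S\ref{sec:solve}, there is a band whose axis $\bk$ is also
an axis of symmetry of $\II$. On it $c_1=c_2=0$ and
$\dot\phi=\omega_3+\omega_1\cot\theta$.

Consider the virtual motion $\bom=\bk$ over this band. The body rolls along a
straight line, in any chosen direction, with $\omega_2=0$ and with $V_1,V_2$
constant. This agrees with (\ref{eq:level}), so the derivative of $F$ along the
virtual motion is $\cD F=0$. Likewise $G_1$ and $G_2$ are constant, while $G_0$
is bounded. Hence $G_1$ and $G_2$ vanish at $\bom=\bk$. On the band they
involve only $\omega_1$ and $\omega_3$, so they are multiples of $\dot\phi$.
One of them is non-zero over a dense open subset of the band. There, a true
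motion that starts with $\dot\phi=0$ keeps $\dot\phi=0$.

For such a motion, $\bom=\dot\psi\,\bk-\dot\theta\,\be_2$. Write
$\brho=r\be_r+\zeta\bk$, where $\be_r=(\cos\theta,0,\sin\theta)$, and let $I_3$
be the axial moment. The reaction of the plane has $\be_2$-component
$R=\dd(r\dot\psi)/\dd t$. The balance of angular momentum about the mass
centre, along $\bk$ and $\be_r$, gives
\[
I_3\ddot\psi=-rR,\qquad -I_3\dot\psi\dot\theta=\zeta R .
\]
Take $\dot\psi\dot\theta\ne0$, eliminate $\ddot\psi$, and use
$\dd r/\dd\theta=B_{11}\cos\theta$. The result is
\[
I_3+r^2+B_{11}\,\zeta\cos\theta=0,
\]
and by continuity it holds throughout the band. But at an edge of the band
$\ell\to0$ and $\zeta\to h\cos\theta$, so the left side has a positive limit.
This contradiction shows that no element of $\cN$ depends on position.

\subsection*{Time}

Let $\cP$ be the space of functions $\Psi(q)$ for which $\cD^2\Psi$ is a
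constant multiple of $T$. Along a free motion, such a function is a polynomial
in time. Free motions exist for all time, since $T$ bounds the velocity. If
$\Psi$ is independent of $(X,Y)$, it is bounded, so $\cD\Psi=0$ and $\Psi$ is
constant by Chow's theorem. For general $\Psi\in\cP$, the forms
$\cD\partial_X\Psi$ and $\cD\partial_Y\Psi$ lie in $\cK$. So $\Psi$ is a
polynomial in $(X,Y)$. Its coefficients of highest degree belong to $\cP$, and
are therefore constants.

Now take any solution of (\ref{eq:split}). The first equation gives
$\tau=\tau(t)$. The second and third show that $\Phi$ and $\Phi_t$ lie in $\cP$
for each $t$. At an attitude where $h$ is critical, the fourth gives
$\Phi_t=-\tau_tV$ for all $(X,Y)$. So $\Phi_t$ has degree zero, and depends
only on $t$. Comparing the maximum and the minimum of $h$, we find
$\tau_t=\Phi_t=0$.

Consequently $F\in\cN$ for each $t$, and $\cD\Phi=F_t$ is invariant under
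motions of the plane. Each infinitesimal motion of the plane thus sends $\Phi$
to a constant. Since $\partial_X$ and $\partial_Y$ are commutators of such
motions, they annihilate $\Phi$. Hence $\Phi$ is constant and $F_t=0$. This
completes the proof of the Theorem.

\section{Interpretation of the symmetries}
\label{sec:interp}

\subsection*{Analytic bodies and the Chaplygin top}

An analytic function that is zonal on a band is zonal on the whole sphere, so
no die is analytic. Hence \emph{an analytic body has a Noether symmetry other
than time translation if and only if it is a solid of revolution or a balanced
ball.} In particular, an ellipsoid with three unequal axes has none, however it
is loaded.

For an unbalanced unit sphere, $h=1-a_0\,\bK\cdot\bk$ with $a_0\ne0$. A
symmetry exists only if $\II$ is symmetric about $\bk$, which is the Routh
sphere. The rock'n'roller and the general Chaplygin top therefore have only
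time translation. For the Routh sphere, the Jellett and Routh symmetries of
\cite{BL19}, together with time translation, span all the symmetries. As a
check, when the moments are equal the system (\ref{eq:face}) has the solutions
\[
(\lambda,f)=(1,-a_0)\qquad\text{and}\qquad(\lambda,f)=\bigl(0,\sqrt{I+\rho^2}\,\bigr),
\]
which give the Jellett and Routh constants.

\subsection*{A homogeneous die}

Let $\chi$ be a non-zero smooth function on $[-1,1]$ that vanishes for
$c\le3/4$. Let $\bk_1,\dots,\bk_6$ be the unit normals to the sides of a cube,
and put
\[
h=1+\epsilon\sum_{j=1}^6\chi(\bK\cdot\bk_j).
\]
For small $\epsilon\ne0$ we have $B>0$, so $h$ defines a ball with six slightly
flattened or raised patches. Fill it with uniform density. By cubic symmetry,
the mass centre is at the origin and the inertia is isotropic. The six faces
are caps, so the die is matched.

Its integral equals $\bom\cdot\bK$ outside the patches. On each patch it is
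(\ref{eq:dieint}), where $(\lambda,f)$ solves (\ref{eq:face}) with the value
$(1,0)$ at $c=3/4$. Physically, the vertical spin may change while the contact
crosses a patch, but it returns to its former value when the contact leaves.

Over the round part, the finite symmetry spins the body about the point of
contact. Over a face, $\bu$ is a combination of $\bK$ and $\bk_j$ with
coefficients depending on $\theta$. The finite symmetry is then a steady
precession at fixed $\theta$, as for the Routh sphere, but the body axis
changes from face to face.

The generator is not everywhere tangent to the orbits of the motions of the
plane. If it were, $\bu$ would be vertical, and so
$f\sin\theta=hu_3\,\dd h/\dd\theta$, with $u_3\ne0$ near a rim. Then
(\ref{eq:face}) would give $\dd f/\dd\theta=O(f)$. This forces $f$ and
$\dd h/\dd\theta$ to vanish near the rim, contrary to the definition of a face.
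The integral is therefore not a horizontal gauge momentum of the Euclidean
group of the plane.

\section{Discussion}

For a heavy convex body other than the balanced ball, a Noether symmetry forces
local axial symmetry wherever gravity exerts a torque. If the inertia tensor
singles out an axis, that axis must serve for the whole surface. If the inertia
is isotropic, the axis can change across spherical regions centred on the mass
centre. This is why the smooth and analytic classifications differ.

The Theorem concerns generators that do not depend on the velocities, so it
does not exclude integrals of higher degree. We have also not counted the
symmetries of the balanced ball, for which existence is classical. Gravity and
the fixed plane entered through the condition $u_2=0$. Weightless bodies, and
bodies on the turntable considered in \cite{BL19}, need a separate analysis.

Bodies with isotropic inertia have an invariant measure, found by Yaroshchuk
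(see \cite[Eq.~(2.31)]{BM02}). A matched die thus has a measure and two
integrals on its five-dimensional reduced phase space, one integral short of
the Euler--Jacobi criterion. We do not know whether any die has the remaining
integral.

\end{document}
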